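\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\CS}{\mathrm{CovSpec}}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\begin{document}

\title[Continuity of the cut-off covering spectrum]{A Short Proof of the Continuity of the $R$ Cut-off Covering Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sormani and Wei that the $R$ cut-off covering spectrum is almost continuous under pointed Gromov-Hausdorff convergence. The spectrum is read off from the widths of individual loops. Widths in nearby spaces are compared by copying the transition functions of a covering space from one space to the other. No homotopy has to be localized and no limit of covering spaces is taken.

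The proof also shows where local compactness is needed. One half of the theorem holds for all length spaces. The other half needs only the limit to be complete and locally compact, and it fails for general complete limits.
\end{abstract}

\maketitle

\section{Introduction}

The covering spectrum of a length space lists the sizes of its one dimensional holes. Sormani and Wei introduced it in \cite{SW2} and showed that, away from $0$, it varies continuously under Gromov-Hausdorff convergence of compact length spaces. For pointed convergence of noncompact spaces this is false, since a handle or a cap can drift off to infinity.

Their remedy in \cite{SW3} is the {\em $R$ cut-off covering spectrum}, $\CS^R_{cut}(X,x)$, which treats every loop outside the ball $\bar B_x(R)$ as trivial. The main theorem of that paper concerns complete locally compact length spaces $(X_i,x_i)$ converging to $(X,x)$. It says that a positive finite limit of elements of $\CS^{R_1}_{cut}(X_i,x_i)$ belongs to $\CS^{R_1}_{cut}(X,x)$, and that for $R_2>R_1$ every element of $\CS^{R_1}_{cut}(X,x)$ is a limit of elements of $\CS^{R_2}_{cut}(X_i,x_i)$. Here we give a new proof [Theorem~\ref{main}].

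The difficulty is that a homotopy in $X_i$ may leave the region where $X_i$ resembles $X$. In \cite{SW3} this is handled by surgery on grid homotopies, which reduces the problem to balls with their induced length metrics. One then constructs surjections between deck groups, extracts Gromov-Hausdorff limits of covers of the balls, and shows that on a compact space the covers do not change when $R$ is slightly increased. We know of no other proof in the literature.

We use none of these steps. A cut-off cover is trivial over each $\delta$ ball and over the whole exterior of $\bar B_x(R)$, so it is described by locally constant transition functions on the overlaps of these sets. Only one of the sets can be unbounded, and {\em all the overlaps lie in a bounded region}. The transition functions can therefore be copied to any space which is nearby on that region, whatever it looks like farther out [Proposition~\ref{transfer}]. If $w_R(\gamma)$ denotes the scale at which a loop $\gamma$ becomes trivial, this gives
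\[
\limsup_{i\to\infty} w_R(\gamma_i)\ \le\ w_R(\gamma)\ \le\ \liminf_{i\to\infty} w_{R'}(\gamma_i) \qquad (R<R')
\]
whenever loops $\gamma_i$ in $X_i$ converge to $\gamma$ [Proposition~\ref{semicont}]. Each half of the theorem then follows in a few lines.

Several ingredients have precedents. Comparing the covers of nearby compact spaces goes back to \cite[Theorem 3.4]{SW1}, and Zamora \cite[Section 2.12]{Z} states that result as a transfer of regular covers. Describing critical scales by single loops, and realizing them by isometrically embedded circles, is due in the compact case to Plaut and Wilkins \cite{PW1,PW2}, who build on the discrete homotopies of Berestovskii and Plaut \cite{BP}. Our width is a cut-off analogue of Virk's Rips critical value of a loop \cite[Section 3]{V}. The compactness argument in Lemma~\ref{open} and the cone construction in Lemma~\ref{spec} are used in \cite[Section 3.1 and Appendix B]{SW3}, where the treatment of nonrectifiable loops is credited to Plaut. What we add is the use of transition functions to remove the need for localization, and the resulting reduction of the theorem to the two inequalities above. Only textbook facts about covering spaces and length spaces are assumed.

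In Section~\ref{background} we recall these facts and the definitions. In Section~\ref{widths} we relate widths to the spectrum, and in Section~\ref{convergence} we prove the theorem. Section~\ref{applications} is not needed for the proof. There we recover the results of \cite{SW3} on the length spectrum [Corollary~\ref{length}] and on the convergence of the cut-off covering spectrum [Theorem~\ref{cut}]. We also show that local compactness of the limit cannot be dropped [Example~\ref{notproper}]. Together with Theorem~\ref{main}, this answers the question raised in \cite[Section 5.3]{SW3} as far as the $R$ cut-off spectrum is concerned.

\section{Background}\label{background}

We write $B_p(r)$ and $\bar B_p(r)$ for open and closed balls, and $L(\gamma)$ for the length of a path. Paths are concatenated from left to right. Length spaces are path connected and locally path connected. In a complete locally compact length space closed balls are compact, by the Hopf-Rinow Theorem \cite{BBI}.

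\subsection{The $R$ cut-off covering spectrum}

Let $(X,x)$ be a pointed length space and let $\delta,R>0$. Let $\pi_1(X,\delta,R)$ be the normal subgroup of $\pi_1(X,x)$ generated by the classes $[\alpha\beta\alpha^{-1}]$, where $\alpha$ is a path starting at $x$ and $\beta$ is a loop lying in an open ball of radius $\delta$ or in $X\setminus\bar B_x(R)$. This group grows with $\delta$ and shrinks with $R$. By \cite[Ch.~2, Sec.~5]{Sp} it is the covering group of a regular cover $\tilde X^{\delta,R}_{cut}$, called the {\em $R$ cut-off $\delta$ cover}.

We call a loop $\gamma$ in $X$ {\em $(\delta,R)$-null} if it lifts to a closed loop in this cover. Equivalently, $[\alpha\gamma\alpha^{-1}]\in\pi_1(X,\delta,R)$ for one, and hence every, path $\alpha$ from $x$ to $\gamma(0)$.

\begin{defn}[\cite{SW3}]
$\CS^R_{cut}(X,x)$ is the set of $\delta>0$ such that, for every $\delta'>\delta$, the covers $\tilde X^{\delta,R}_{cut}$ and $\tilde X^{\delta',R}_{cut}$ of $X$ differ, that is, $\pi_1(X,\delta,R)\ne\pi_1(X,\delta',R)$.
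\end{defn}

\subsection{Transition functions}\label{cocycles}

Let $\{V_a\}$ be an open cover of $X$ and $G$ a discrete group. Suppose that $h_{ab}:V_a\cap V_b\to G$ are locally constant and that $h_{ab}h_{bc}=h_{ac}$ on triple intersections. Glue the sets $V_a\times G$ by identifying $(p,g)\in V_a\times G$ with $(p,g\,h_{ab}(p))\in V_b\times G$. The result is a covering space of $X$, possibly disconnected, which is trivial over each $V_a$ (cf.\ \cite[Sections 3 and 13]{St}).

Given a loop $\gamma:[0,1]\to X$, choose $0=t_0<\dots<t_n=1$ and indices $a_k$ with $\gamma([t_{k-1},t_k])\subset V_{a_k}$. Following a lift of $\gamma$ from chart to chart shows that it is closed if and only if
\be\label{holonomy}
h_{a_1a_2}(\gamma(t_1))\,h_{a_2a_3}(\gamma(t_2))\cdots h_{a_na_1}(\gamma(t_n))=1.
\ee

\subsection{Pointed Gromov-Hausdorff convergence}\label{GH}

Suppose that length spaces $(X_i,x_i)$ converge to a length space $(X,x)$ in the pointed Gromov-Hausdorff sense. As usual, we regard all of them as subspaces of one metric space $Z$, in such a way that $x_i\to x$ and, for every $r>0$,
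\be\label{close}
\sup_{p\in B_{x_i}(r)}d(p,X)\to0
\qquad\text{and}\qquad
\sup_{q\in B_{x}(r)}d(q,X_i)\to0 .
\ee
To obtain $Z$, take pointed $\eps_i$ Hausdorff approximations $f_i:\bar B_{x_i}(r_i)\to\bar B_x(r_i)$ with $\eps_i\to0$ and $r_i\to\infty$. Put $d(p,q)=\inf_u\{d(p,u)+\eps_i+d(f_i(u),q)\}$ for $p\in X_i$ and $q\in X$, and glue the metric spaces $X_i\sqcup X$ along $X$. Convergence of loops will mean uniform convergence in $Z$.

\begin{lemma}\label{loops}
(i) Every loop $\gamma$ in $X$ is a limit of loops $\gamma_i$ in $X_i$.

(ii) Let $X$ be complete and locally compact, and let $\gamma_i:[0,1]\to X_i$ be constant speed loops which meet $\bar B_{x_i}(R)$ and satisfy $\limsup L(\gamma_i)\le\ell<\infty$. Then a subsequence converges to a loop $\gamma$ in $X$ with $L(\gamma)\le\ell$.
\end{lemma}

\begin{proof}
(i) Cut $\gamma$ into arcs of diameter $<\eps$. For large $i$, move each division point a distance $<\eps$ into $X_i$ and join consecutive points by paths of length $<3\eps$. Parametrized on the same subintervals, these form a loop within $5\eps$ of $\gamma$. Now let $\eps$ decrease to $0$ slowly with $i$.

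(ii) The $\gamma_i$ are uniformly Lipschitz, and by (\ref{close}) they approach a fixed compact ball of $X$ uniformly. By the Arzel\`a-Ascoli Theorem a subsequence converges to an $\ell$-Lipschitz loop in that ball.
\end{proof}

\section{The Width of a Loop}\label{widths}

In this section $(X,x)$ is any pointed length space.

\begin{defn}
The {\em $R$ cut-off width} of a loop $\gamma$ in $X$ is
\[
w_R(\gamma)=\inf\{\delta>0:\ \gamma\text{ is }(\delta,R)\text{-null}\}.
\]
\end{defn}

A loop lying in an open ball of radius $\delta$ is $(\delta,R)$-null. So the width is finite, and
\be\label{halflength}
w_R(\gamma)\le L(\gamma)/2 .
\ee
A loop which misses $\bar B_x(R)$ has width $0$.

\begin{lemma}\label{open}
If $\gamma$ is $(\delta,R)$-null, then it is $(\delta-\eta,R+\eta)$-null for some $\eta\in(0,\delta)$. In particular, $\gamma$ is $(\delta,R)$-null if and only if $w_R(\gamma)<\delta$.
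\end{lemma}

\begin{proof}
The class of $\gamma$ is a product of finitely many generators $[\alpha\beta\alpha^{-1}]$. Each $\beta$ has compact image in an open ball $B_q(\delta)$ or in the open set $X\setminus\bar B_x(R)$. For small $\eta$ it therefore lies in $B_q(\delta-\eta)$ or in $X\setminus\bar B_x(R+\eta)$.
\end{proof}

\begin{lemma}\label{spec}
(i) If $w_R(\gamma)>0$, then $w_R(\gamma)\in\CS^R_{cut}(X,x)$.

(ii) If $\delta\in\CS^R_{cut}(X,x)$ and $\delta'>\delta$, then there is a loop $\gamma$ with
\[
\delta\le w_R(\gamma)\le L(\gamma)/2<\delta'.
\]
\end{lemma}

\begin{proof}
(i) Let $\delta=w_R(\gamma)$. By Lemma~\ref{open}, $\gamma$ is $(\delta',R)$-null for every $\delta'>\delta$ but is not $(\delta,R)$-null.

(ii) Here null means $(\delta,R)$-null. Since $\pi_1(X,\delta,R)\neq\pi_1(X,\delta',R)$, some loop $\beta$ in a ball $B_q(\delta')$ is not null. Choose $\eta\in(0,\delta)$ such that $\beta$ lies in $B_q(\delta'-\eta)$. Cut $\beta$ into arcs $\beta_1,\dots,\beta_n$ of diameter $<\eta$, with $\beta_k$ running from $p_{k-1}$ to $p_k$. Join $p_{k-1}$ to $p_k$ by a path $c_k$ of length $<\eta$. Join $q$ to $p_k$ by a path $\alpha_k$ of length $<\delta'-\eta$, taking $\alpha_n=\alpha_0$.

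Each loop $\beta_kc_k^{-1}$ lies in $B_{p_{k-1}}(\delta)$ and so is null. Hence $c_1\cdots c_n$ is not null, and so one of the triangles $\alpha_{k-1}c_k\alpha_k^{-1}$ is not null. This triangle has width at least $\delta$ and length less than $2\delta'$.
\end{proof}

\section{Gromov-Hausdorff Convergence}\label{convergence}

We now state the theorem.

\begin{theo}\label{main}
Let length spaces $(X_i,x_i)$ converge in the pointed Gromov-Hausdorff sense to a length space $(X,x)$, and let $R_2>R_1>0$.

(a) Suppose $X$ is complete and locally compact. If $\delta_i\in\CS^{R_1}_{cut}(X_i,x_i)$ and $\delta_i\to\delta\in(0,\infty)$, then $\delta\in\CS^{R_1}_{cut}(X,x)$.

(b) If $\delta\in\CS^{R_1}_{cut}(X,x)$, then there are $\delta_i\in\CS^{R_2}_{cut}(X_i,x_i)$, defined for all large $i$, such that $\delta_i\to\delta$.
\end{theo}

When all the spaces are complete and locally compact, this is the theorem of Sormani and Wei \cite[Section 5.2]{SW3}. They observe that (b) fails for $R_2=R_1$: place a circle at a distance $r_i$ from the base point and let $r_i$ decrease to $R_1$.

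\subsection{Comparing loops in nearby spaces}

The following proposition is the heart of the proof.

\begin{prop}\label{transfer}
Let $(X,x)$ and $(Y,y)$ be pointed length spaces which are subspaces of one metric space, and let $\delta>0$ and $R>3\eps>0$. Suppose that $d(x,y)<\eps$ and that $d(p,Y)<\eps$ for all $p\in B_x(R+2\delta)\subset X$. Let $\gamma$ be a loop in $X$ and $\sigma$ a loop in $Y$ with $d(\gamma(t),\sigma(t))<\eps$ for all $t$.

If $\gamma$ is $(\delta,R)$-null, then $\sigma$ is $(\delta+3\eps,R-3\eps)$-null.
\end{prop}

\begin{proof}
For each $q\in B_x(R+\delta)$ pick $q'\in Y$ with $d(q,q')<\eps$. Define open sets $V_a\subset X$ and $U_a\subset Y$, indexed by these points $q$ and one more symbol $\infty$, by
\begin{align*}
V_q&=B_q(\delta), & V_\infty&=X\setminus\bar B_x(R),\\
U_q&=B_{q'}(\delta+3\eps), & U_\infty&=Y\setminus\bar B_y(R-3\eps).
\end{align*}
Every $\delta$ ball of $X$ is one of the $V_q$ or is contained in $V_\infty$. By the triangle inequality, for every index $a$,
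\be\label{star}
p\in V_a,\quad u\in Y,\quad d(p,u)<2\eps\quad\Longrightarrow\quad u\in U_a .
\ee

Let $\tilde Y=\tilde Y^{\delta+3\eps,R-3\eps}_{cut}$ and let $G$ be its deck group. Loops in $U_a$ lift to closed loops in $\tilde Y$. The lifting criterion, applied to each component of $U_a$, thus gives a continuous section $s_a:U_a\to\tilde Y$. Define $g_{ab}:U_a\cap U_b\to G$ by $s_a(u)=g_{ab}(u)\cdot s_b(u)$. These functions are locally constant and satisfy $g_{ab}g_{bc}=g_{ac}$.

We now copy them to $X$. Put $h_{aa}=1$. If $a\ne b$ and $p\in V_a\cap V_b$, then one of the two indices is not $\infty$, so $p\in B_x(R+2\delta)$. We may therefore set
\be\label{copy}
h_{ab}(p)=g_{ab}(u)\qquad\text{for any $u\in Y$ with $d(p,u)<\eps$.}
\ee
The choice of $u$ does not matter. Indeed, two choices are joined in $Y$ by a path of length $<2\eps$. Each point of this path is less than $\eps$ from an endpoint, and hence less than $2\eps$ from $p$. By (\ref{star}) the path lies in $U_a\cap U_b$, so $g_{ab}$ is constant along it. Since one $u$ serves for all pairs of indices and for all points near $p$, the $h_{ab}$ are locally constant and satisfy $h_{ab}h_{bc}=h_{ac}$.

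As in Section~\ref{cocycles}, the $h_{ab}$ define a cover of $X$ which is trivial over each $V_a$. The generators of $\pi_1(X,\delta,R)$ act trivially on its fiber, so all lifts of $\gamma$ to it are closed. Choose $t_k$ and $a_k$ as in Section~\ref{cocycles}, so that (\ref{holonomy}) holds. By (\ref{star}) we have $\sigma([t_{k-1},t_k])\subset U_{a_k}$. Taking $u=\sigma(t_k)$ in (\ref{copy}) turns (\ref{holonomy}) into
\[
g_{a_1a_2}(\sigma(t_1))\,g_{a_2a_3}(\sigma(t_2))\cdots g_{a_na_1}(\sigma(t_n))=1 .
\]
The left side is the deck transformation which carries $s_{a_1}(\sigma(0))$ to the endpoint of the lift of $\sigma$ starting there. So $\sigma$ lifts to a closed loop in $\tilde Y$.
\end{proof}

\subsection{Convergence of the $R$ cut-off covering spectrum}

Let $X_i$ and $X$ be as in Theorem~\ref{main}, placed in $Z$ as in Section~\ref{GH}.

\begin{prop}\label{semicont}
If loops $\gamma_i$ in $X_i$ converge to a loop $\gamma$ in $X$, and $R'>R>0$, then
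\[
\limsup_{i\to\infty} w_R(\gamma_i)\ \le\ w_R(\gamma)\ \le\ \liminf_{i\to\infty} w_{R'}(\gamma_i).
\]
\end{prop}

\begin{proof}
Let $\delta>w_R(\gamma)$. By Lemma~\ref{open}, $\gamma$ is $(\delta-3\eps,R+3\eps)$-null for some $\eps>0$. For all large $i$, Proposition~\ref{transfer} applies from $X$ to $X_i$ and shows that $\gamma_i$ is $(\delta,R)$-null. This proves the first inequality.

Now let $\delta>\liminf w_{R'}(\gamma_i)$ and $0<3\eps<R'-R$. There are arbitrarily large $i$ for which $\gamma_i$ is $(\delta,R')$-null. Proposition~\ref{transfer}, applied from such an $X_i$ to $X$, shows that $\gamma$ is $(\delta+3\eps,R'-3\eps)$-null. Hence $w_R(\gamma)\le\delta+3\eps$, which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) By Lemma~\ref{spec}(ii) there are constant speed loops $\gamma_i$ in $X_i$ with
\[
\delta_i\le w_{R_1}(\gamma_i)\le L(\gamma_i)/2<\delta_i+1/i .
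\]
They have positive width, so they meet $\bar B_{x_i}(R_1)$. By Lemma~\ref{loops}(ii) a subsequence converges to a loop $\gamma$ in $X$ with $L(\gamma)\le2\delta$. Proposition~\ref{semicont} and (\ref{halflength}) give
\be\label{attained}
\delta\le w_{R_1}(\gamma)\le L(\gamma)/2\le\delta .
\ee
So $\delta=w_{R_1}(\gamma)$, and this lies in $\CS^{R_1}_{cut}(X,x)$ by Lemma~\ref{spec}(i).

(b) Fix $\delta'>\delta$. Take a loop $\gamma$ in $X$ as in Lemma~\ref{spec}(ii) with $R=R_1$, and loops $\gamma_i\to\gamma$ as in Lemma~\ref{loops}(i). Proposition~\ref{semicont} and (\ref{halflength}) give
\[
\delta\le w_{R_1}(\gamma)\le\liminf w_{R_2}(\gamma_i)\le\limsup w_{R_2}(\gamma_i)\le w_{R_2}(\gamma)\le L(\gamma)/2<\delta' .
\]
For large $i$ the number $w_{R_2}(\gamma_i)$ is thus positive, so it lies in $\CS^{R_2}_{cut}(X_i,x_i)$, and it is within $\delta'-\delta$ of $\delta$. Since $\delta'>\delta$ was arbitrary, the distance from $\delta$ to $\CS^{R_2}_{cut}(X_i,x_i)$ tends to $0$.
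\end{proof}

\section{Applications and an Example}\label{applications}

\subsection{The length spectrum}

The loop found in (\ref{attained}) gives the main result of \cite[Section 4.4]{SW3}. The last step of the argument is the one used there.

\begin{coro}\label{length}
If $X$ is a complete locally compact length space and $\delta\in\CS^R_{cut}(X,x)$, then $X$ contains a closed geodesic of length $2\delta$.
\end{coro}

\begin{proof}
For the constant sequence $X_i=X$, (\ref{attained}) gives a loop $\gamma$ of width $\delta$ and length $2\delta$. Parametrize it by arclength on $\mathbb R/2\delta\mathbb Z$. If $d(\gamma(t),\gamma(t+\delta))<\delta$ for some $t$, then $\gamma$ lies in $B_{\gamma(t)}(\delta)$ and has width $<\delta$ by Lemma~\ref{open}. So every subarc of length $\delta$ is minimizing.
\end{proof}

\subsection{Convergence of the cut-off covering spectrum}

Let $X$ be a complete locally compact length space. In \cite{SW3} the cover $\tilde X^\delta_{cut}$ is defined as the pointed Gromov-Hausdorff limit of $\tilde X^{\delta,R}_{cut}$ as $R\to\infty$. The {\em cut-off covering spectrum} $\CS_{cut}(X)$ consists of the $\delta>0$ for which this cover differs from $\tilde X^{\delta'}_{cut}$ for all $\delta'>\delta$.

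\begin{lemma}\label{limitcover}
The limit $\tilde X^\delta_{cut}$ exists and has covering group $N(\delta)=\bigcap_{R>0}\pi_1(X,\delta,R)$.
\end{lemma}

\begin{proof}
The normal subgroup $N(\delta)$ contains the classes of all loops in $\delta$ balls, so it is the covering group of a regular cover $(\hat X,\hat x)$. With the lifted length metric, $\hat X$ is complete and locally compact. We have $\tilde X^{\delta,R}_{cut}=\hat X/H_R$, where the groups $H_R=\pi_1(X,\delta,R)/N(\delta)$ decrease and have trivial intersection.

Fix $r>0$. Since $\bar B_{\hat x}(4r)$ is compact, only finitely many deck transformations move $\hat x$ by at most $4r$. For large $R$, no nontrivial element of $H_R$ is among them. The quotient map then takes $\bar B_{\hat x}(r)$ isometrically onto the corresponding ball of $\tilde X^{\delta,R}_{cut}$, compatibly with the projections to $X$.
\end{proof}

We can now recover the theorem of \cite[Section 5.3]{SW3}.

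\begin{theo}\label{cut}
Let $(X_i,x_i)$ converge to $(X,x)$, all being complete locally compact length spaces. Then every $\delta\in\CS_{cut}(X)$ is a limit of elements $\delta_i\in\CS_{cut}(X_i)$.
\end{theo}

\begin{proof}
First, $\CS^R_{cut}\subset\CS_{cut}$ in each of these spaces, because the loop in Lemma~\ref{spec}(ii) represents an element of $N(\delta')\setminus N(\delta)$.

Now let $\delta\in\CS_{cut}(X)$ and $\delta'>\delta$, and let $\gamma$ represent an element of $N(\delta')\setminus N(\delta)$. For some $R$ we have $\delta\le w_R(\gamma)<\delta'$. By Lemma~\ref{spec}(i) and Theorem~\ref{main}(b), $w_R(\gamma)$ is a limit of elements of $\CS^{R+1}_{cut}(X_i,x_i)\subset\CS_{cut}(X_i)$. Since $\delta'>\delta$ was arbitrary, the distance from $\delta$ to $\CS_{cut}(X_i)$ tends to $0$.
\end{proof}

\subsection{Local compactness}

Compactness entered the proof of Theorem~\ref{main} only through Lemma~\ref{loops}(ii). A variant of the wedges of circles in \cite[Section 2.3]{SW3} shows that it is needed there.

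\begin{example}\label{notproper}
Let $X$ be the wedge, at a point $x$, of circles $C_j$ of length $2-2/j$ for $j\ge2$. Let $Y$ be obtained from $X$ by attaching at $x$ one more circle $C$, of length $2$. Both are complete length spaces. Rescaling $C$ onto $C_n$, and $C_j$ onto $C_{j+1}$ for $j\ge n$, gives a pointed bijection $Y\to X$ which changes distances by at most $2/n$. So the constant sequence $(Y,x)$ converges to $(X,x)$.

Take $R\ge1$, so that no point lies outside $\bar B_x(R)$. Collapsing $X$ to $x$ is a distance nonincreasing retraction $Y\to C$, and it sends each open ball of radius $1$ into an arc. Hence $w_R(C)=1$, and $1\in\CS^R_{cut}(Y,x)$. On the other hand $X=B_x(1)$, so every loop in $X$ is $(1,R)$-null and $1\notin\CS^R_{cut}(X,x)$. Thus Theorem~\ref{main}(a) fails for this limit.
\end{example}

\end{document}
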